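\documentclass[10pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{property}[theorem]{Property}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\flu}{\varsigma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

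\begin{document}

\title[Self-interacting jump processes with continuous rates]{Self-Interacting Jump Processes:\\ Large Deviations for Arbitrary Continuous Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a jump process on a finite set whose rate matrix at time $t$ is $Q(L_t)$, where $L_t$ is the occupation measure of $X$. Budhiraja and Coghi proved a large deviation principle for $L_t$ and the empirical flux when $Q$ is affine and meets three further nondegeneracy conditions. We prove such a principle, at the level of sample paths, for every continuous $Q$. The rates may vanish on arbitrary closed sets and the matrices $Q(\gamma)$ may all be reducible. The result can fail if $Q$ has a single discontinuity. The rate function is a relaxation of the time-integrated Donsker--Varadhan functional. We give a necessary and sufficient condition for the two to coincide, and we compute the relaxation for all real analytic $Q$. The results extend to rates that also depend on the empirical flux through a factor bounded away from zero and infinity.
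\end{abstract}

\maketitle

\section{Introduction}

Let $S=\{1,\dots,d\}$, and attach a rate matrix $Q(\gamma)$ to each element $\gamma$ of the set $\cP(S)$ of probability measures on $S$. This paper concerns the process $X$ which, at time $t$, jumps from $x$ to $y$ at rate $Q_{xy}(L_t)$, where $L_t=t^{-1}\int_0^t\delta_{X_s}\,ds$. Its empirical flux $R_t$ records, for each pair $x\ne y$, the number of jumps from $x$ to $y$ up to time $t$, divided by $t$. We ask when $(L_t,R_t)$ satisfies a large deviation principle (LDP) as $t\to\infty$, and with which rate function.

If $Q$ is a constant irreducible matrix $q$, the answer belongs to the Donsker--Varadhan theory \cite{DV,BFG}. With $\ell(u)=u\log u-u+1$, the rate function is
\[
I_q(\rho,\eta)=\sum_{x\ne y}\rho_xq_{xy}\,\ell\Big(\frac{\eta_{xy}}{\rho_xq_{xy}}\Big)
\]
if the flux $\eta$ is balanced at every state, and is infinite otherwise. For nonconstant $Q$, Budhiraja and Coghi \cite{BC} introduced
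\begin{equation}\label{eq:BC}
I(\gamma,\flu)=\inf\int_0^\infty e^{-s}I_{Q(\bar\rho(s))}(\rho(s),\eta(s))\,ds,
\qquad \bar\rho(s)=e^s\int_s^\infty e^{-u}\rho(u)\,du,
\end{equation}
where the infimum runs over $(\rho,\eta)$ with $\int_0^\infty e^{-s}(\rho(s),\eta(s))\,ds=(\gamma,\flu)$. They proved the upper bound with rate $I$ for every continuous $Q$. Their lower bound needs four hypotheses \cite[Assumption 3.2]{BC}: the equation $\pi Q(\pi)=0$ has a strictly positive solution; $Q$ is affine; the rates are carried by a fixed irreducible graph, on which they are at least a constant times $\min_x\gamma_x$; and all states are visited almost surely.

We show that an LDP holds without any of these hypotheses. Our results concern the whole rescaled trajectory of occupation times and jump counts.
\begin{enumerate}
\item For every continuous $Q$ and every initial state, an LDP holds (Theorem \ref{thm:main}). The resulting rate function for $(L_t,R_t)$ can be strictly larger than $I$, so a new upper bound is needed as well as a new lower bound.
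\item The path functional underlying \eqref{eq:BC} is the correct rate function if and only if $Q(\gamma)$ is irreducible for a dense set of $\gamma$ and, with positive probability, $X$ visits every state (Theorem \ref{thm:iff}). The theorem of \cite{BC} is a special case.
\item If $Q$ is real analytic, and in particular for every affine $Q$, the rate function is that functional restricted to a set of paths described by a finite graph (Theorem \ref{thm:analytic}).
\item These statements persist when the rates are multiplied by continuous functions of $(L_t,R_t)$ that are bounded away from $0$ and $\infty$ (Theorem \ref{thm:flux}).
\end{enumerate}
Section \ref{sec:examples} shows that (1) can fail for a bounded $Q$ with one point of discontinuity. It also shows that, for general continuous $Q$, no restriction on the occupation path alone gives the rate function.

The closest rigorous work is \cite{BC}, together with its discrete time predecessors \cite{BW,BWZ}; see also \cite{Fr} for urn models. Coghi, Budhiraja and Garrahan \cite{CBG} and Coghi and Garrahan \cite{CG1,CG2} derive \eqref{eq:BC}, its flux dependent version and a spectral dual by formal tilting and WKB arguments. They work with $C^1$ rates that are bounded below on a fixed irreducible graph, and \cite{CBG} leaves a rigorous proof beyond the affine case open. Theorems \ref{thm:iff} and \ref{thm:flux} prove their formula for the rate function, with the proviso that flux dependent rates are bounded. Formulas of this kind for current dependent rates go back to Harris and Touchette \cite{HT}. After rescaling, our model is a fully coupled slow--fast system with a singularity at time zero. LDPs for fully coupled systems are proved in \cite{FGR,Ki,BDG} under irreducibility or mixing of the fast motion at each frozen value of the slow variable. Reducible chains without self-interaction are treated, in discrete time, by Daures \cite{Da}. Cutting a trajectory according to communicating classes, and imposing an admissibility constraint on their order, are ideas familiar from that setting. The additional difficulty here is that the classes move with $L_t$, so the number of passages between classes is unbounded.

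The proofs do not use the stochastic control representation of \cite{BC}. For the upper bound we turn each sample path into a nearby polygonal path that the process is able to follow. The polygon has a corner at each jump made at a very small rate and at each change of class. Its occupation component agrees exactly with that of the sample path at every corner, which is why the geometry of the zero sets of $Q$ plays no role. Outside a negligible event, the number of corners is a small multiple of the time horizon. A union bound over exponential martingales then controls the cost of the polygon. The lower bound is a standard change of measure along a polygon. Affinity is not needed because flux can be removed from edges with small rates without altering the occupation path.

Sections \ref{sec:model} and \ref{sec:main} give the model and the results. Section \ref{sec:prelim} contains deterministic estimates. The upper bound is proved in Section \ref{sec:upper}. Sections \ref{sec:prep} and \ref{sec:lower} prove the lower bound and identify the rate function. Level sets are treated in Section \ref{sec:level}, flux dependence in Section \ref{sec:flux}, and examples in Section \ref{sec:examples}.

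\subsection{Notation}
Let $d\ge2$ and $A=\{(x,y)\in S^2:x\ne y\}$. We write $|\cdot|$ for the $\ell^1$ norm and $\|\phi\|=\sup_t|\phi(t)|$. Inequalities and minima of vectors are taken coordinatewise. A set $G\subset A$ is viewed as a directed graph on $S$. One set of vertices \emph{leads to} another if a directed path, possibly of length zero, runs from the first to the second. Two vertices \emph{communicate} if each leads to the other, and \emph{classes} are the equivalence classes of this relation.

For $n\in\R_+^A$ let $\dv n(x)=\sum_{y\ne x}(n_{xy}-n_{yx})$. We call $n$ a \emph{circulation} if $\dv n=0$. For $\rho\in\R_+^S$ and rates $q$, put $\rho\circ q=(\rho_xq_{xy})_{(x,y)\in A}$. For $n,a\in\R_+^A$ let
\begin{equation}\label{eq:H}
H(n|a)=\sum_{(x,y)\in A}a_{xy}\,\ell(n_{xy}/a_{xy})
=\sum_{(x,y)\in A}\sup_{v>0}\,[n_{xy}\log v-a_{xy}(v-1)].
\end{equation}
The second expression fixes the meaning of the terms with $a_{xy}=0$. The function $H$ is nonnegative, jointly convex, lower semicontinuous and homogeneous of degree one, and $H(0|a)=|a|$. A rate function is \emph{good} if its sublevel sets are compact.

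\section{Model and Rescaling}\label{sec:model}

Fix $x_0\in S$ and a continuous map $Q$ from $\cP(S)$ to the rate matrices on $S$. Choose $c\ge1$ with $\sum_{y\ne x}Q_{xy}(\gamma)\le c$ for all $x$ and $\gamma$. For $z\in\R_+^S\setminus\{0\}$ write
\[
Q(z)=Q(z/|z|),\qquad G(z)=\{(x,y)\in A:Q_{xy}(z)>0\},
\]
and set $Q(0)=Q(\delta_{x_0})$. By continuity, $G(z')\supset G(z)$ for all $z'$ close enough to $z\neq 0$.

Let $Y_{xy}$, $(x,y)\in A$, be independent unit rate Poisson processes. We construct $X$, one jump at a time, by requiring that $X_0=x_0$ and that the number of jumps from $x$ to $y$ up to time $s$ be
\begin{equation}\label{eq:timechange}
N_{xy}(s)=Y_{xy}(\Lambda_{xy}(s)),\qquad \Lambda_{xy}(s)=\int_0^s1_{\{X_u=x\}}Q_{xy}(L_u)\,du .
\end{equation}
This is the usual random time change \cite[Chapter 6]{EK}, and it gives the process of \cite{BC} in law. We have $R_s=N(s)/s$. Three standard facts about point processes with bounded intensities will be used; see \cite{Br}.
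\begin{enumerate}
\item[(F1)] Almost surely there are finitely many jumps in bounded intervals, and a jump from $x$ to $y$ at time $s$ occurs only if $Q_{xy}(L_s)>0$.
\item[(F2)] If $\cN$ counts the jumps in $[0,T]$ selected by a predictable rule, and $\mathcal C$ is their integrated intensity, then $\E\exp\{\theta\cN-(e^\theta-1)\mathcal C\}\le1$ for $\theta>0$.
\item[(F3)] The trajectory on $[0,T]$ that jumps along $(x_i,y_i)$ at times $s_i$ has density $e^{-|\Lambda(T)|}\prod_iQ_{x_iy_i}(L_{s_i})$, relative to counting measure for the states and Lebesgue measure for the times. The analogous formula holds for any bounded predictable rates.
\end{enumerate}

The rescaled trajectory is $\Phi^T=(Z^T,W^T)$, where
\[
Z^T(t)=\frac1T\int_0^{Tt}\delta_{X_s}\,ds,\qquad W^T(t)=\frac1TN(Tt),\qquad 0\le t\le1 .
\]
Thus $\Phi^T(1)=(L_T,R_T)$ and $Q(L_{Tt})=Q(Z^T(t))$. Let $\cD$ be the set of nondecreasing c\`adl\`ag paths $\phi=(z,w):[0,1]\to\R_+^S\times\R_+^A$ with $\phi(0)=0$ and $|z(t)|=t$. Note that $|z(t)-z(s)|=|t-s|$. We give $\cD$ the Skorokhod $J_1$ topology, in which it is Polish. Open and closed sets of $\cD$ are also open and closed, respectively, for $\|\cdot\|$.

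\section{Main Results}\label{sec:main}

The \emph{action} of $\phi=(z,w)\in\cD$ is
\begin{equation}\label{eq:J}
\cJ(\phi)=\int_0^1H\big(\dot w(t)\,\big|\,\dot z(t)\circ Q(z(t))\big)\,dt
\end{equation}
if $w$ is absolutely continuous and $\dot w(t)$ is a circulation for a.e.\ $t$. Otherwise $\cJ(\phi)=\infty$. The substitution $(\rho(s),\eta(s))=\dot\phi(e^{-s})$ gives $\bar\rho(s)=e^sz(e^{-s})$ and turns \eqref{eq:BC} into
\begin{equation}\label{eq:IJ}
I(\gamma,\flu)=\inf\{\cJ(\phi):\phi(1)=(\gamma,\flu)\}.
\end{equation}

The action does not see a bounded number of jumps, even forbidden ones. We therefore single out paths that the process can follow. A \emph{polygon} is a continuous path $\psi=(z,w)\in\cD$ together with a partition $0=t_0<\dots<t_p=1$, such that $\dot\psi$ has a constant value $(\rho^k,\eta^k)$ on $(t_{k-1},t_k)$ and each $\eta^k$ is a circulation. We call $C_k=\supp\rho^k$ the \emph{support} of the $k$th piece, and we call the $t_k$ \emph{corners}. A piece with slope $(\delta_x,0)$ is a \emph{hold at $x$}. Consider the following conditions on a polygon.

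\begin{property}\label{prop:adm}
$\,$
\begin{enumerate}
\item[(a)] The first piece is a hold. For $k\ge2$ and $t\in[t_{k-1},t_k]$, the states of $C_k$ communicate in $G(z(t))$, and $\supp\eta^k\subset G(z(t))\cap(C_k\times C_k)$.
\item[(b)] $C_1=\{x_0\}$, and $C_k$ leads to $C_{k+1}$ in $G(z(t_k))$ for $1\le k<p$.
\end{enumerate}
\end{property}

A polygon is \emph{regular} if it satisfies (a), and \emph{admissible} if it satisfies (a) and (b). A hold always meets the requirement in (a). Let $\cA$ be the set of admissible polygons, and define
\begin{equation}\label{eq:I}
\cI(\phi)=\lim_{r\downarrow0}\,\inf\{\cJ(\psi):\psi\in\cA,\ \|\psi-\phi\|<r\},\qquad
I^*(\gamma,\flu)=\inf\{\cI(\phi):\phi(1)=(\gamma,\flu)\},
\end{equation}
with $\inf\emptyset=\infty$. By construction, $\cI$ is lower semicontinuous for $\|\cdot\|$, and $\cI\le\cJ$ on $\cA$.

\begin{theorem}\label{thm:main}
Let $Q$ be continuous and $x_0\in S$. Then $\cI$ is a good rate function, $\cI\ge\cJ$, and for all closed $\mathcal F\subset\cD$ and open $\mathcal O\subset\cD$,
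\[
\limsup_{T\to\infty}\frac1T\log\PP(\Phi^T\in\mathcal F)\le-\inf_{\mathcal F}\cI,\qquad
\liminf_{T\to\infty}\frac1T\log\PP(\Phi^T\in\mathcal O)\ge-\inf_{\mathcal O}\cI .
\]
Consequently $(L_T,R_T)$ satisfies the LDP in $\cP(S)\times\R_+^A$ with speed $T$ and good rate function $I^*$.
\end{theorem}

\begin{proof}
The first two assertions are Proposition \ref{prop:level}, whose proof is independent of the rest of the paper. The two bounds are proved in Sections \ref{sec:upper} and \ref{sec:change}. The last assertion follows by contraction through the continuous map $\phi\mapsto\phi(1)$.
\end{proof}

The next result says exactly when the relaxation in \eqref{eq:I} has no effect.

\begin{assumption}\label{ass:dense}
$\,$
\begin{enumerate}
\item[(a)] The set of $\gamma$ for which $Q(\gamma)$ is irreducible is dense in $\cP(S)$.
\item[(b)] With positive probability, $X$ visits every state.
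\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:iff}
Let $Q$ be continuous. Then $\cI=\cJ$ on $\cD$ if and only if Assumption \ref{ass:dense} holds. In that case $(L_T,R_T)$ satisfies the LDP with the rate function $I$ of \eqref{eq:BC}.
\end{theorem}

\begin{remark}
The third hypothesis of \cite{BC} listed in the Introduction makes $Q(\gamma)$ irreducible for all strictly positive $\gamma$, and the fourth implies Assumption \ref{ass:dense}(b). So the LDP of \cite[Theorem 3.4]{BC} follows from Theorem \ref{thm:iff}, with no use of the first two hypotheses. The general upper bound of \cite{BC} follows from $I^*\ge I$.
\end{remark}

For nonempty $B\subset S$ let $O_B=\{z\in\R_+^S:\supp z=B\}$.

\begin{assumption}\label{ass:faces}
For every $B\subset S$, $x\in B$ and $y\ne x$, the set $\{z\in O_B:Q_{xy}(z)>0\}$ is either empty or dense in $O_B$.
\end{assumption}

This holds whenever $Q$ is real analytic on each relatively open face of the simplex. Define the \emph{lifted graph} as follows. Its vertices are the pairs $(B,x)$ with $x\in B\subset S$. It has an arrow from $(B,x)$ to $(B\cup\{y\},y)$ whenever $y\neq x$ and $Q_{xy}$ does not vanish identically on $O_B$. Since $B$ can only grow along arrows, each class of this graph has the form $\{B\}\times D$ with $D\subset B$.

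We call an occupation path $z$ \emph{attainable} if there are distinct classes $\{B_i\}\times D_i$, $1\le i\le\nu$, and times $0=\sigma_0\le\dots\le\sigma_\nu=1$ with the following properties: the first class contains $(\{x_0\},x_0)$; each class leads to the next; and $z(\sigma_i)-z(\sigma_{i-1})$ is supported in $D_i$ for every $i$.

\begin{theorem}\label{thm:analytic}
Let $Q$ be continuous and satisfy Assumption \ref{ass:faces}. Then $\cI(z,w)=\cJ(z,w)$ if $z$ is attainable, and $\cI(z,w)=\infty$ otherwise.
\end{theorem}

Finally, let $g_{xy}:\cP(S)\times\R_+^A\to(0,\infty)$ be continuous, with $\log g_{xy}$ bounded. Define $\cJ^g$ by replacing $Q_{xy}(z(t))$ in \eqref{eq:J} with $Q_{xy}(z(t))\,g_{xy}(\phi(t)/t)$. Define $\cI^g$ from $\cJ^g$ as in \eqref{eq:I}, with the same set $\cA$.

\begin{theorem}\label{thm:flux}
Let $Q$ be continuous. For the process with jump rates $Q_{xy}(L_s)\,g_{xy}(L_s,R_{s-})$, the trajectory $\Phi^T$ satisfies the LDP in $\cD$ with speed $T$ and good rate function $\cI^g$. We have $\cI^g=\cJ^g$ if and only if Assumption \ref{ass:dense} holds. Under Assumption \ref{ass:faces}, $\cI^g(z,w)$ equals $\cJ^g(z,w)$ for attainable $z$ and is infinite otherwise.
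\end{theorem}

Theorems \ref{thm:iff} and \ref{thm:analytic} are proved in Section \ref{sec:ident}, and Theorem \ref{thm:flux} in Section \ref{sec:flux}.

\section{Circulations and a Truncated Entropy}\label{sec:prelim}

The first lemma is a quantitative form of the classical cycle decomposition of flows, which is also used in \cite{BFG}.

\begin{lemma}\label{lem:cycle}
Let $n,n'\in\R_+^A$ with $n'\le n$. There is a nonnegative combination $m\le n'$ of indicators of directed cycles such that $|n-m|\le d\,|n-n'|+\frac d2|\dv n|$. In particular, every circulation is such a combination.
\end{lemma}

\begin{proof}
If the support of $n'$ contains a directed cycle, subtract the largest multiple of its indicator that preserves nonnegativity. This removes an edge from the support. After finitely many steps we have $n'=m+r$, where $m$ is a combination of cycles and $r\ge0$ has acyclic support.

Order $S$ so that all edges charged by $r$ point forward. The mass of $r$ leaving an initial segment $U$ is $\sum_{x\in U}\dv r(x)$. Since $\dv r=\dv n'$ has total sum zero, this mass is at most $\frac12|\dv n'|\le\frac12|\dv n|+|n-n'|$. Every forward edge leaves at least one of the $d-1$ proper initial segments. Hence $|r|\le(d-1)(\frac12|\dv n|+|n-n'|)$, and the bound follows from $|n-m|=|n-n'|+|r|$. For the last statement take $n'=n$.
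\end{proof}

For $M\ge1$ put $\Gamma=e^{2dM}$ and
\[
H_M(n|a)=\sum_{(x,y)\in A}\ \max_{e^{-M}\le v\le\Gamma}\,[n_{xy}\log v-a_{xy}(v-1)]\le H(n|a).
\]
From now on $c_M$ denotes a constant depending only on $M$, $c$ and $d$, which may change from line to line. Since $\log v\ge-M$ and $v-1\le\Gamma$ in the maximum,
\begin{equation}\label{eq:lip}
H_M(n'|a')\le H_M(n|a)+M|n-n'|+\Gamma|a-a'|\qquad\text{if }n'\le n,\ a'\le a .
\end{equation}

\begin{lemma}\label{lem:repair}
For all $n,a\in\R_+^A$ there is a circulation $m\le n\wedge\Gamma a$ with
\[
H(m|a)+M|n-m|\le H_M(n|a)+e^{-M}|a|+dM|\dv n| .
\]
\end{lemma}

\begin{proof}
Let $n'=n\wedge\Gamma a$. In a coordinate where $n$ and $n'$ differ, the maximum defining $H_M$ is attained at $v=\Gamma$ for both. Hence $H_M(n'|a)=H_M(n|a)-2dM|n-n'|$.

Take $m\le n'$ from Lemma \ref{lem:cycle}. Since $m\le\Gamma a$, the function $v\mapsto m_{xy}\log v-a_{xy}(v-1)$ is nonincreasing on $[\Gamma,\infty)$. On $(0,e^{-M}]$ it exceeds its value at $e^{-M}$ by at most $e^{-M}a_{xy}$. Together with \eqref{eq:lip}, this gives
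\[
H(m|a)\le H_M(m|a)+e^{-M}|a|\le H_M(n'|a)+M|n-m|+e^{-M}|a| .
\]
Add $M|n-m|$ to both sides and use $2M|n-m|\le2dM|n-n'|+dM|\dv n|$.
\end{proof}

Let $\eps,\delta\in(0,\frac12)$. An \emph{$(\eps,\delta)$-grid} is a partition $\eps=s_0<\dots<s_{j_*}=1$ whose mesh $\mu\le\delta$ is so small that
\[
\max_{(x,y)\in A}|Q_{xy}(z)-Q_{xy}(z')|\le\delta^2\qquad\text{whenever } |z|,|z'|\in[\eps,1]\text{ and } |z-z'|\le\mu .
\]
Such grids exist by uniform continuity. Their intervals are called \emph{cells}. Given an occupation path $z$, set
\begin{equation}\label{eq:Gj}
\bar q^{\,j}=Q(z(s_{j-1})),\qquad G_j=\{(x,y)\in A:\bar q^{\,j}_{xy}\ge\delta\}.
\end{equation}
We say that $q\in\R_+^A$ is \emph{close to} $\bar q^{\,j}$ if $|q_{xy}-\bar q^{\,j}_{xy}|\le\delta^2$ for all $(x,y)\in A$. If $[u,u']$ lies in the $j$th cell, then
\begin{equation}\label{eq:avg}
\int_u^{u'}\dot z(t)\circ Q(z(t))\,dt=(z(u')-z(u))\circ q\qquad\text{for some $q$ close to $\bar q^{\,j}$.}
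\end{equation}
Indeed, take for $q_{xy}$ the average of $Q_{xy}(z(t))$ against $dz_x(t)$, or $\bar q^{\,j}_{xy}$ if $z_x$ is constant on the interval.

\begin{lemma}\label{lem:piece}
Let $(z',w')$ be a polygon with $z'(s_{j-1})=z(s_{j-1})$. Consider one of its pieces that lies in the $j$th cell, with increment $(\tau,m)$. Suppose that $\supp\tau$ lies in one class of $G_j$, that $\supp m\subset G_j$, and that $m\le\Gamma\,\tau\circ q$ for some $q$ close to $\bar q^{\,j}$. Then the piece meets the requirement in Property \ref{prop:adm}(a), $|m|\le c_M|\tau|$, and the action of the piece is at most $H(m|\tau\circ q)+c_M\delta|\tau|$.
\end{lemma}

\begin{proof}
Let $t$ belong to the piece and put $q'=Q(z'(t))$. Since $|z'(t)-z(s_{j-1})|\le\mu$, the rates $q'$ are close to $\bar q^{\,j}$. In particular $q'\ge\delta/2$ on $G_j$. If $m_{xy}>0$, then $\tau_x>0$. Also $\tau_y>0$, because the circulation $m$ charges some edge leaving $y$. This proves the first claim. The second follows from $|\tau\circ q|\le(c+d)|\tau|$.

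By homogeneity, the action of the piece is the average over $t$ of $H(m|\tau\circ q')$. Finally,
\[
H(m|\tau\circ q')-H(m|\tau\circ q)=\sum_{m_{xy}>0}m_{xy}\log\frac{q_{xy}}{q'_{xy}}+\sum_{(x,y)\in A}\tau_x(q'_{xy}-q_{xy})\le4\delta|m|+2d\delta^2|\tau| .\qedhere
\]
\end{proof}

We also record an elementary bound. If $w,w'$ are nondecreasing and $w'\le w$ at both $u$ and $u'$, then
\begin{equation}\label{eq:mono}
\sup_{u\le t\le u'}|w(t)-w'(t)|\le|w(u')-w'(u')|+|w'(u')-w'(u)|,
\end{equation}
because both paths stay between $w'(u)$ and $w(u')$.

\section{Upper Bound Proof}\label{sec:upper}

We first bound the exponential martingales of the driving Poisson processes, uniformly over integrands with few discontinuities. We then associate an admissible polygon with each sample path and estimate its action by one such martingale.

\subsection{A uniform martingale estimate}
Let $n_T=\lceil cT\rceil$. For a family $v=(v_{xy})$ of left continuous step functions from $(0,n_T]$ to $(0,\Gamma]$, put
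\[
\cE(v)=\sum_{(x,y)\in A}\Big[\int_{(0,n_T]}\log v_{xy}\,dY_{xy}-\int_0^{n_T}(v_{xy}(u)-1)\,du\Big].
\]

\begin{lemma}\label{lem:poisson}
Given $M\ge1$ and $\eps\in(0,\frac12)$, there are $\kappa\in(0,\eps)$ and random variables $V_T$ with the following properties. First, $\E e^{V_T}\le e^{\eps T}$ for all large $T$. Second, $\cE(v)\le V_T$ simultaneously for all $v$ whose components have at most $\kappa T$ discontinuities each.
\end{lemma}

\begin{proof}
Fix $l\in\N$ and $\kappa\in(0,\eps)$, and let $v$ be as stated. On each interval $(i-1,i]$, let $\tilde v_{xy}$ be the smallest multiple of $\Gamma/l$ that dominates $v_{xy}$ there. Then $\tilde v\ge v$, and each $v_{xy}$ is constant on all but at most $\kappa T$ of these intervals. Therefore
\[
\cE(v)\le\cE(\tilde v)+d^2\Gamma(\kappa T+n_T/l).
\]
A discontinuity of $\tilde v_{xy}$ at $i$ requires one of $v_{xy}$ in $(i-1,i+1)$, so $\tilde v_{xy}$ has at most $2\kappa T$ discontinuities. It thus belongs to a deterministic set of cardinality at most
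\[
\sum_{k\le2\kappa T}\binom{n_T}{k}l^{k+1}\le l\,(l/\kappa)^{2\kappa T}(1+\kappa)^{n_T}.
\]
Let $V_T$ be $d^2\Gamma(\kappa T+n_T/l)$ plus the maximum of $\cE$ over all families with components in this set. Each deterministic family satisfies $\E e^{\cE(\tilde v)}=1$. Hence
\[
\limsup_{T\to\infty}\frac1T\log\E e^{V_T}\le d^2\big[\Gamma\kappa+\Gamma c/l+2\kappa\log(l/\kappa)+c\kappa\big].
\]
The right side is less than $\eps$ if we first take $l$ large and then $\kappa$ small.
\end{proof}

\subsection{From a sample path to an admissible polygon}
Fix $M$ and an $(\eps,\delta)$-grid, and consider a sample path satisfying (F1). Time is measured on the scale $[0,1]$. Define $G_j$ by \eqref{eq:Gj} with $z=Z^T$. A jump along $(x,y)$ during $(s_{j-1},s_j]$ is \emph{slow} if $(x,y)\notin G_j$. It is \emph{internal} if $(x,y)\in G_j$ and $x,y$ communicate in $G_j$. Let $\Sigma$ be the total number of slow jumps.

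\begin{construction}\label{cons}
Let $\eps=u_0<\dots<u_K=1$ list the grid points and the times of the jumps in $(\eps,1]$ that are not internal. Put $u_{-1}=0$, and for $0\le i\le K$ let
\begin{align*}
\tau^i&=Z^T(u_i)-Z^T(u_{i-1}),& a^i&=T^{-1}\big(\Lambda(Tu_i)-\Lambda(Tu_{i-1})\big),\\
\bar n^i&=W^T(u_i)-W^T(u_{i-1}),& n^i&=W^T(u_i-)-W^T(u_{i-1}).
\end{align*}
For $i\ge1$ let $m^i$ be the circulation given by Lemma \ref{lem:repair} for $(n^i,a^i)$. Define a polygon $\psi=(z',w')$ as follows. On $[0,\eps]$ it equals $(Z^T,0)$, with corners at the jump times. On $[u_{i-1},u_i]$, $i\ge1$, it is affine with increment $(\tau^i,m^i)$.
\end{construction}

A walk along edges of $G_j$ never returns to a class that it has left. A cell with $k$ slow jumps therefore contains at most $k+(k+1)(d-1)$ jumps that are not internal. Counting also the right endpoint of each cell, we get
\begin{equation}\label{eq:K}
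K\le d(\Sigma+j_*).
\end{equation}

\begin{lemma}\label{lem:coarse}
The polygon $\psi$ is admissible, and
\[
\cJ(\psi)+M\|\psi-\Phi^T\|\le\sum_{i=0}^KH_M(\bar n^i|a^i)+ce^{-M}+c_M\Big(\eps+\delta+\frac KT\Big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: admissibility.} The paths $z'$ and $Z^T$ agree at every corner. The pieces in $[0,\eps]$ are holds, and the first is at $x_0$. Let $i\ge1$, with $[u_{i-1},u_i]$ in the $j$th cell. All jumps in $(u_{i-1},u_i)$ are internal. So $\supp\tau^i$ lies in one class of $G_j$, and $\supp m^i\subset\supp n^i\subset G_j$. By \eqref{eq:avg} and $m^i\le\Gamma a^i$, Lemma \ref{lem:piece} applies to this piece. Thus $\psi$ is regular.

At a corner $t\in(0,1)$, the state $X_{Tt-}$ is in the support of the piece on the left, and $X_{Tt}$ is in the support of the piece on the right. By (F1), these states are equal or form an edge of $G(Z^T(t))=G(z'(t))$. This gives Property \ref{prop:adm}(b).

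\emph{Step 2: action and distance.} The action on $[0,\eps]$ is at most $c\eps$. By Lemma \ref{lem:piece},
\begin{equation}\label{eq:act}
\cJ(\psi)\le c\eps+\sum_{i=1}^KH(m^i|a^i)+c_M\delta .
\end{equation}
We have $\|z'-Z^T\|\le2\delta$ and $|m^i|\le c_M\delta$. Also $W^T(u_k)-w'(u_k)=\bar n^0+\sum_{1\le i\le k}(\bar n^i-m^i)$, and each term is nonnegative. So \eqref{eq:mono} gives
\begin{equation}\label{eq:dist}
\|\psi-\Phi^T\|\le|\bar n^0|+\sum_{i=1}^K|\bar n^i-m^i|+c_M\delta .
\end{equation}

\emph{Step 3: comparison with $H_M$.} The vector $Tn^i$ counts the steps of a walk, so $|\dv n^i|\le2/T$. Also $n^i\le\bar n^i$ and $|\bar n^i-n^i|\le1/T$. Lemma \ref{lem:repair} and \eqref{eq:lip} yield, for $i\ge1$,
\[
H(m^i|a^i)+M|\bar n^i-m^i|\le H_M(\bar n^i|a^i)+e^{-M}|a^i|+(2d+2)M/T .
\]
Taking $v=e^M$ in the definition of $H_M$ gives $M|\bar n^0|\le H_M(\bar n^0|a^0)+e^Mc\eps$. Since $\sum_i|a^i|\le c$, the lemma follows from these two bounds, \eqref{eq:act} and \eqref{eq:dist}.
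\end{proof}

\subsection{Completing the upper bound proof}
Let $\mathcal F$ be closed. We may assume $\inf_{\mathcal F}\cI>0$. Fix $0<\alpha<\inf_{\mathcal F}\cI$. By Proposition \ref{prop:level}, the set $\{\cI\le\alpha\}$ is compact for $\|\cdot\|$. So it lies at uniform distance at least some $r>0$ from $\mathcal F$. Let $M\ge\max(1,\alpha/r)$. An admissible polygon with action at most $\alpha$ belongs to $\{\cI\le\alpha\}$. Hence
\begin{equation}\label{eq:sep}
\cJ(\psi)+M\|\psi-\phi\|\ge\alpha\qquad\text{for all }\psi\in\cA,\ \phi\in\mathcal F .
\end{equation}
Fix $\eps\in(0,\frac12)$ and take $\kappa$ and $V_T$ from Lemma \ref{lem:poisson}. Choose $\delta\in(0,\eps)$ with $\frac{\kappa}{2d}\log\frac1\delta\ge\alpha+2d$, and then choose an $(\eps,\delta)$-grid.

The graph $G_j$ is known at the start of its cell, so slow jumps are selected predictably. In the original time scale their intensity is at most $d(\delta+\delta^2)\le2d\delta$. By (F2) with $e^\theta=1/\delta$,
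\[
\PP\big(\Sigma>\kappa T/(2d)\big)\le\exp\Big\{-\frac{\kappa T}{2d}\log\frac1\delta+2dT\Big\}\le e^{-\alpha T}.
\]
On the complementary event, \eqref{eq:K} gives $K+1\le\kappa T$ once $T$ exceeds a deterministic threshold.

On the interval $(\Lambda_{xy}(Tu_{i-1}),\Lambda_{xy}(Tu_i)]$, let $v_{xy}$ equal a maximizer in the $(x,y)$ term of $H_M(\bar n^i|a^i)$. Let $v_{xy}=1$ on $(\Lambda_{xy}(T),n_T]$. Each $v_{xy}$ has at most $K+1$ discontinuities. So on this event, \eqref{eq:timechange} and Lemma \ref{lem:poisson} give
\[
T\sum_{i=0}^KH_M(\bar n^i|a^i)=\cE(v)\le V_T .
\]
If moreover $\Phi^T\in\mathcal F$, then \eqref{eq:sep} and Lemma \ref{lem:coarse} imply $V_T\ge T(\alpha-ce^{-M}-3c_M\eps)$. By Markov's inequality,
\[
\limsup_{T\to\infty}\frac1T\log\PP(\Phi^T\in\mathcal F)\le-\alpha+ce^{-M}+(3c_M+1)\eps .
\]
Let $\eps\to0$, then $M\to\infty$, and then $\alpha\uparrow\inf_{\mathcal F}\cI$. \qed

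\section{Preparation for the Lower Bound}\label{sec:prep}

This section contains three deterministic approximations. The first is used for the lower bound in Theorem \ref{thm:main}. The other two serve to identify $\cI$.

\subsection{Nondegenerate polygons}
Call an admissible polygon \emph{nondegenerate} if, for every $k$, the states of $C_k$ communicate in the graph $\supp\eta^k$.

\begin{lemma}\label{lem:nondeg}
Every $\psi\in\cA$ is a uniform limit of nondegenerate polygons whose actions converge to $\cJ(\psi)$.
\end{lemma}

\begin{proof}
Write $\psi=(z,w)$. Each $t>0$ has a neighborhood on which $G(z(\cdot))\supset G(z(t))$. By compactness, we may subdivide all pieces but the first so that, for $k\ge2$, the states of $C_k$ communicate in
\[
E_k=\bigcap_{t_{k-1}\le t\le t_k}G(z(t)).
\]
Subdivision preserves admissibility, and $\supp\eta^k\subset E_k$. Let $\hat C_k\supset C_k$ be the corresponding class of $E_k$. Let $\pi^k$ be the uniform law on $\hat C_k$, and let $\beta^k$ be the sum of the indicators of all directed cycles of $E_k$ inside $\hat C_k$. Then $\beta^k$ is a circulation with support $E_k\cap(\hat C_k\times\hat C_k)$.

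For $\theta\in(0,1)$, let $\psi^\theta=(z^\theta,w^\theta)$ have the same first piece as $\psi$, and slopes $(1-\theta)(\rho^k,\eta^k)+\theta(\pi^k,\beta^k)$ for $k\ge2$. Then $\psi^\theta\to\psi$ uniformly as $\theta\to0$. For small $\theta$, the rates of the edges of $E_k$ are bounded below along the $k$th piece of $z^\theta$, uniformly in $\theta$, and $G(z^\theta(t_k))\supset G(z(t_k))$ for $k\ge1$. So $\psi^\theta$ is admissible and nondegenerate.

On the $k$th piece, the $(x,y)$ term of the integrand in $\cJ(\psi^\theta)$ is $b\log(b/a)-b+a$, where $b=\dot w^\theta_{xy}$ and $a=\dot z^\theta_xQ_{xy}(z^\theta)$. Both $a$ and $b$ converge uniformly. If $\eta^k_{xy}>0$, both stay bounded away from zero. If $\beta^k_{xy}=0$, then $b=0$. In the remaining case $b=\theta\beta^k_{xy}$, and $a$ lies between a positive multiple of $\theta$ and $c$, so $b\log(b/a)\to0$. In each case the term converges uniformly to the corresponding term for $\psi$.
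\end{proof}

\subsection{Approximation by regular polygons}

\begin{lemma}\label{lem:regular}
Let $\phi=(z,w)$ have finite action, let $\mathsf T\subset[0,1]$ be finite, and let $r>0$. There is a regular polygon $\psi=(z',w')$ with $\|\psi-\phi\|\le r$ and $\cJ(\psi)\le\cJ(\phi)+r$, such that each point of $\mathsf T$ is a corner at which $z'=z$.
\end{lemma}

\begin{proof}
Take $M\ge1$ and $\eps,\delta\in(0,\frac12)$, with $\eps$ smaller than every positive element of $\mathsf T$. Take an $(\eps,\delta)$-grid that contains these elements. Let $(\tau^j,n^j)$ be the increment of $\phi$ over the $j$th cell, and let $a^j$ be the integral of $\dot z\circ Q(z)$ over that cell. Each $n^j$ is a circulation, and $\sum_jH(n^j|a^j)\le\cJ(\phi)$ by Jensen's inequality.

Let $\tilde a^j=a^j1_{G_j}$. By \eqref{eq:avg}, $|a^j-\tilde a^j|\le2d\delta|\tau^j|$. Lemma \ref{lem:repair}, applied to $(n^j,\tilde a^j)$, gives a circulation $m^j\le n^j\wedge\Gamma\tilde a^j$. It is supported in $G_j$, so $H(m^j|a^j)=H(m^j|\tilde a^j)+|a^j-\tilde a^j|$. Using \eqref{eq:lip} and $H_M\le H$, we obtain
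\begin{equation}\label{eq:cell}
H(m^j|a^j)+M|n^j-m^j|\le H(n^j|a^j)+(ce^{-M}+c_M\delta)|\tau^j| .
\end{equation}
By Lemma \ref{lem:cycle}, $m^j$ is a combination of cycles of $G_j$. So it is the sum of the circulations $m^j1_{C\times C}$ over the classes $C$ of $G_j$. Such a term vanishes when $\tau^j1_C=0$.

On $[0,\eps]$ let $\psi$ go from $0$ to $(z(\eps),0)$ by successive holds. In the $j$th cell let it run, in any order, through one piece with increment $(\tau^j1_C,m^j1_{C\times C})$ for each class $C$ of $G_j$ with $\tau^j1_C\ne0$. Then $z'=z$ on the grid. By Lemma \ref{lem:piece}, $\psi$ is regular, and its action in the $j$th cell is at most $H(m^j|a^j)+c_M\delta|\tau^j|$. By \eqref{eq:mono},
\[
\|\psi-\phi\|\le2\eps+|w(\eps)|+\sum_j|n^j-m^j|+c_M\delta .
\]
Summing \eqref{eq:cell} now gives
\[
\cJ(\psi)+M\|\psi-\phi\|\le\cJ(\phi)+ce^{-M}+c_M(\eps+|w(\eps)|+\delta).
\]
It remains to take $M$ large, and then $\eps$ and $\delta$ small.
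\end{proof}

\subsection{Inserting short holds}
Let $\psi$ be a regular polygon. Fix states $y_0,\dots,y_n$, and fix a way of interleaving holds at these states with the pieces of $\psi$ that preserves the order of each list. For $h\in(0,\infty)^{n+1}$, give the hold at $y_j$ the duration $h_j$, keep the increments of the old pieces, and stop the concatenated path at time $1$. Denote the resulting polygon by $\psi^h$.

\begin{lemma}\label{lem:insert}
If $\psi^h$ satisfies Property \ref{prop:adm}(b) along a sequence $h\to0$, then $\cI(\psi)\le\cJ(\psi)$.
\end{lemma}

\begin{proof}
Since $\psi$ is Lipschitz, $\psi^h\to\psi$ uniformly. The new holds have total action at most $c|h|$. The occupation component of each old piece is translated by a vector of norm at most $|h|$. The first old piece is a hold, and its action converges by bounded convergence. Every other old piece traces a compact segment in $\R_+^S\setminus\{0\}$. The set of $z$ at which the requirement in Property \ref{prop:adm}(a) holds for this piece is relatively open, and $z\mapsto H(\eta^k|\rho^k\circ Q(z))$ is continuous on it. Stopping at time $1$ can only reduce the action. Hence $\psi^h$ is regular for small $h$, and $\limsup_{h\to0}\cJ(\psi^h)\le\cJ(\psi)$. The claim follows from \eqref{eq:I}.
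\end{proof}

\section{Lower Bound Proof}\label{sec:lower}

\subsection{Change of measure}\label{sec:change}
By \eqref{eq:I} and Lemma \ref{lem:nondeg}, the lower bound in Theorem \ref{thm:main} reduces to the following statement.

\begin{proposition}\label{prop:lower}
If $\psi=(z,w)$ is a nondegenerate polygon and $r>0$, then
\[
\liminf_{T\to\infty}\frac1T\log\PP(\|\Phi^T-\psi\|<r)\ge-\cJ(\psi).
\]
\end{proposition}

\begin{proof}
Put $q^k_{xy}=\eta^k_{xy}/\rho^k_x$ for $x\in C_k$, and $q^k_{xy}=0$ otherwise. These rates define an irreducible chain on $C_k$. Since $\eta^k$ is a circulation, its invariant law is $\rho^k$ and its stationary flux is $\eta^k$.

For large $T$, let $\tilde\PP_T$ be the law of the following time inhomogeneous Markov chain. It stays at $x_0$ on $[0,Tt_1]$. For $k\ge2$, during the \emph{bridge} $(Tt_{k-1},Tt_{k-1}+1]$ it has rate one on the edges of $G(z(t_{k-1}))$ and rate zero on the others. During $(Tt_{k-1}+1,Tt_k]$ it has rates $q^k$.

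Let $\Omega_T$ be the event that, for each $k\ge2$, the corresponding bridge contains at most $d$ jumps and ends in $C_k$. By Property \ref{prop:adm}, every state of $C_{k-1}$ leads to $C_k$ in $G(z(t_{k-1}))$. By the Markov property, $\tilde\PP_T(\Omega_T)$ is therefore bounded below by a positive constant. Apply the ergodic theorem for occupation times and jump counts on each piece; the convergence is uniform in $t$ by monotonicity. We obtain $r_T\to0$ such that
\[
\Omega_T'=\Omega_T\cap\{\|\Phi^T-\psi\|\le r_T\}\quad\text{satisfies}\quad\liminf_{T\to\infty}\tilde\PP_T(\Omega_T')>0 .
\]

On $\Omega_T'$ we have $Z^T=z$ on $[0,t_1]$. Hence $Q(Z^T(t))-Q(z(t))\to0$, uniformly in $t\in[0,1]$ and over $\Omega_T'$. For large $T$, every jump made on $\Omega'_T$ uses an edge whose rate under $Q(Z^T(t))$ is bounded below by a positive constant. Let $\mathsf p$ and $\tilde{\mathsf p}$ be the densities in (F3) for $\PP$ and $\tilde\PP_T$. The bridges contribute $O(1)$ to $\log(\tilde{\mathsf p}/\mathsf p)$. So, uniformly on $\Omega_T'$,
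\begin{align*}
\frac1T\log\frac{\tilde{\mathsf p}}{\mathsf p}
={}&\sum_k\sum_{(x,y)\in\supp\eta^k}\int_{t_{k-1}}^{t_k}\log\frac{q^k_{xy}}{Q_{xy}(z(t))}\,dW^T_{xy}(t)\\
&+\sum_k\sum_{(x,y)\in A}\int_{t_{k-1}}^{t_k}\big(Q_{xy}(z(t))-q^k_{xy}\big)\,dZ^T_x(t)+o(1).
\end{align*}
The integrands are deterministic and continuous. The integrators are monotone and within $r_T$ of $w$ and $z$. The right side therefore converges, uniformly on $\Omega_T'$, to the same expression with $dw$ and $dz$, which equals $\cJ(\psi)$. Thus $\PP(\Omega_T')\ge e^{-T\cJ(\psi)-o(T)}\,\tilde\PP_T(\Omega_T')$.
\end{proof}

\subsection{Identification of the rate function}\label{sec:ident}
Both proofs below use the fact that the preimage of a dense open set under a continuous open map is dense and open.

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Suppose that Assumption \ref{ass:dense} holds. We know that $\cI\ge\cJ$ and that $\cI$ is lower semicontinuous. By Lemma \ref{lem:regular}, it suffices to prove $\cI(\psi)\le\cJ(\psi)$ for a regular polygon $\psi=(z,w)$.

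By part (b) of the assumption and (F1), there is a sequence $y_0=x_0,y_1,\dots,y_n$ containing every state, for which
\[
\mathcal H=\Big\{h\in(0,\infty)^{n+1}:(y_j,y_{j+1})\in G\Big(\sum_{i\le j}h_i\delta_{y_i}\Big)\text{ for all }j<n\Big\}
\]
is nonempty. This set is open and invariant under multiplication by positive scalars. By part (a), the set $U$ of points of $O_S$ at which $Q$ is irreducible is open and dense in $O_S$. For $0\le k\le p$, the map $h\mapsto z(t_k)+\sum_ih_i\delta_{y_i}$ from $(0,\infty)^{n+1}$ to $O_S$ is continuous and open, since its linear part is onto $\R^S$. So there are arbitrarily small $h\in\mathcal H$ that all these maps send into $U$.

Insert all the holds before the first piece of $\psi$. For such $h$, Property \ref{prop:adm}(b) holds between consecutive new holds because $h\in\mathcal H$. It holds at the other corners because $Q$ is irreducible there. Lemma \ref{lem:insert} gives $\cI(\psi)\le\cJ(\psi)$. Thus $\cI=\cJ$, and $I^*=I$ by \eqref{eq:IJ}.

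Conversely, suppose $\cI=\cJ$. For strictly positive $\gamma\in\cP(S)$, the path $\phi(t)=(t\gamma,0)$ has action at most $c$. By the lower bound, for every $r>0$ the event $\{\|\Phi^T-\phi\|<r\}$ has positive probability for large $T$. If $r$ is small, then on this event $X$ visits every state during $[T/3,2T/3]$ and again during $[2T/3,T]$. This proves part (b). On the same event, $|L_s-\gamma|\le3r$ for $s\in[T/3,T]$.

If part (a) fails, a nonempty open subset of $\cP(S)$ is covered by the finitely many closed sets
\[
F_B=\{\gamma:Q_{xy}(\gamma)=0\text{ for all }x\in B,\ y\notin B\},\qquad\emptyset\ne B\subsetneq S .
\]
One of them then has nonempty interior. Choose $\gamma$ strictly positive in that interior, and $r$ small. By (F1), on the event above $X$ cannot leave $B$ during $[T/3,T]$. This contradicts the two rounds of visits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
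By (F1), the pair $(\{X_u:u\le s\},X_s)$ moves along arrows of the lifted graph. So $Z^T$ is almost surely attainable. There are finitely many sequences of distinct classes, the times $\sigma_i$ range over a compact set, and occupation paths are $1$-Lipschitz. Hence the paths with attainable first component form a closed subset of $\cD$. Its complement is open and has probability zero, so the lower bound forces $\cI=\infty$ there.

Now let $z$ be attainable and $\cJ(z,w)<\infty$. Let $\psi=(z',w')$ be given by Lemma \ref{lem:regular} with $\mathsf T=\{\sigma_0,\dots,\sigma_\nu\}$. As before, it suffices to show $\cI(\psi)\le\cJ(\psi)$.

Every piece of $\psi$ in $[\sigma_{i-1},\sigma_i]$ has support in $D_i\subset B_i$. We can therefore find a walk $(B^j,y_j)$, $0\le j\le n$, in the lifted graph, starting at $(\{x_0\},x_0)$ and allowed to stand still, together with indices $j_1<\dots<j_p=n$, such that
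\[
y_{j_k}\in C_k\subset B^{j_k},\qquad1\le k\le p .
\]
Here $B^j=\{y_0,\dots,y_j\}$. Insert holds at $y_0,\dots,y_n$ so that the $k$th piece of $\psi$ comes immediately after hold number $j_k$. Property \ref{prop:adm}(b) holds at the corner between these two, since $y_{j_k}\in C_k$.

Any other interior corner is the start of a hold number $j+1$, and the support of the preceding piece contains $y_j$. The occupation vector at this corner is
\[
v_j(h)=z'(t_k)+\sum_{i\le j}h_i\delta_{y_i},\qquad k=\#\{l:j_l\le j\}.
\]
Since $z'(t_k)$ is supported in $B^j$, the map $v_j:(0,\infty)^{n+1}\to O_{B^j}$ is continuous and open. If $y_{j+1}\ne y_j$, Assumption \ref{ass:faces} shows that $Q_{y_jy_{j+1}}(v_j(h))>0$ for a dense open set of $h$. The intersection of these finitely many sets contains arbitrarily small $h$, and Lemma \ref{lem:insert} applies.
\end{proof}

\section{Compactness of Level Sets}\label{sec:level}

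\begin{proposition}\label{prop:level}
The sublevel sets of $\cJ$ and $\cI$ are compact for $\|\cdot\|$, and hence in $\cD$. Moreover $\cI\ge\cJ$.
\end{proposition}

\begin{proof}
Let $\cJ(z,w)\le\alpha$. Taking $v=e^\theta$ in \eqref{eq:H} gives, for $\theta>0$ and Borel $E\subset[0,1]$,
\begin{equation}\label{eq:ui}
\theta\int_E|\dot w|\,dt\le\alpha+ce^\theta\,\mathrm{Leb}(E).
\end{equation}
So the derivatives of the paths in $\{\cJ\le\alpha\}$ are uniformly integrable. By the Arzel\`a--Ascoli and Dunford--Pettis theorems, any sequence in this set has a subsequence $(z^n,w^n)$ that converges uniformly to an absolutely continuous path $(z,w)$, with derivatives converging weakly in $L^1$. Then $\dot w$ is a.e.\ a circulation.

For $t>0$ we have $Q(z^n(t))\to Q(z(t))$ boundedly, and $|\dot z^n|=1$. Hence $\dot z^n\circ Q(z^n)\to\dot z\circ Q(z)$ weakly in $L^1$. On nonnegative $L^1$ functions, the functional $(n,a)\mapsto\int_0^1H(n|a)\,dt$ is convex, and it is lower semicontinuous by Fatou's lemma. So it is weakly lower semicontinuous, and $\cJ(z,w)\le\alpha$.

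Thus $\cJ$ has compact sublevel sets. In particular it is lower semicontinuous, which gives $\cI\ge\cJ$. The sublevel sets of $\cI$ are then closed subsets of those of $\cJ$.
\end{proof}

\section{Flux Dependent Rates}\label{sec:flux}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
By (F3), the law of the new process on $[0,T]$ has density $e^{T\Psi(\Phi^T)}$ relative to the old one, where
\[
\Psi(\phi)=\sum_{(x,y)\in A}\Big[\int_{(0,1]}\log g_{xy}\Big(\frac{\phi(t-)}{|z(t)|}\Big)\,dw_{xy}(t)-\int_0^1\Big(g_{xy}\Big(\frac{\phi(t-)}{|z(t)|}\Big)-1\Big)Q_{xy}(z(t))\,dz_x(t)\Big].
\]
We claim that $\Psi$ is continuous on $\cD$. The formula is invariant under increasing homeomorphisms of $[0,1]$. So it suffices to consider time changed paths $\phi^n$ that converge uniformly to $\phi$. The integrands are bounded, so $(0,\eps]$ contributes at most a constant times $|\phi^n(\eps)|$. This tends to zero as $n\to\infty$ and then $\eps\to0$. On $(\eps,1]$, the integrands converge uniformly, and their limits are uniform limits of step functions. Since the integrators are monotone and converge uniformly, the integrals converge. This proves the claim.

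Expanding \eqref{eq:H} gives $\cJ^g=\cJ-\Psi$. By continuity of $\Psi$, it follows that $\cI^g=\cI-\Psi\ge\cJ^g\ge0$. The sublevel sets of $\cI^g$ are closed for $\|\cdot\|$. They are equicontinuous, because \eqref{eq:ui} holds for $\cJ^g$ with a larger $c$. So $\cI^g$ is good.

Varadhan's lemma \cite[Theorem 4.3.1]{DZ} states that, under an LDP with good rate function $\cI$, we have $T^{-1}\log\E e^{Tf(\Phi^T)}\to\sup(f-\cI)$ for every continuous $f$ with $\limsup T^{-1}\log\E e^{2Tf(\Phi^T)}<\infty$. Let $f_0$ be bounded and continuous. The function $f=\Psi-f_0$ is bounded by a constant times $1+|w(1)|$, so it meets the moment condition by (F2). Writing $\E^g$ for expectation for the new process, we obtain
\[
\lim_{T\to\infty}\frac1T\log\E^g e^{-Tf_0(\Phi^T)}=-\inf_{\cD}\,(f_0+\cI^g).
\]
On a Polish space, this Laplace principle with a good rate function implies the LDP \cite[Theorem 1.8]{BD}. The remaining statements follow from Theorems \ref{thm:iff} and \ref{thm:analytic}, since $\Psi$ is finite. Assumption \ref{ass:dense}(b) has the same meaning for the two processes, as their laws on bounded intervals are equivalent.
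\end{proof}

\section{Illustrative Examples}\label{sec:examples}

The first example gives nonaffine models for which \eqref{eq:BC} is valid. The other three mark the limits of the results.

\subsection{Nonlinear and vanishing rates}
Let $q$ be irreducible and $Q_{xy}(\gamma)=q_{xy}f_{xy}(\gamma)$. Suppose that $f_{xy}\ge0$ is continuous, and positive on a dense subset of each open face on which $\gamma_x>0$. Examples are Gibbs factors $\exp\{\sum_u(U_{xu}-U_{yu})\gamma_u\}$ for a real matrix $U$, the factor $e^{-1/\gamma_x}$, which vanishes to infinite order on the boundary, and the factor $|\gamma_x-\gamma_y|$, which vanishes inside the simplex. Assumption \ref{ass:faces} holds, and $\{S\}\times S$ is a class of the lifted graph that can be reached from $(\{x_0\},x_0)$. So every occupation path is attainable, and $(L_T,R_T)$ satisfies the LDP with rate function $I$.

\subsection{An affine model with $I<I^*<\infty$}
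Let $d=2$, $x_0=1$, $Q_{12}(\gamma)=\gamma_1$ and $Q_{21}=0$. An attainable path holds at $1$ and then at $2$, so $I^*(\gamma,0)=\gamma_1$. The infimum in \eqref{eq:IJ} also allows the opposite order. For strictly positive $\gamma$ this gives
\[
I(\gamma,0)\le\int_0^{\gamma_1}\frac{u}{u+\gamma_2}\,du=\gamma_1+\gamma_2\log\gamma_2<I^*(\gamma,0).
\]

\subsection{A constraint on the occupation path is not enough}
Let $d=4$ and $x_0=2$. On $O_S$ use the coordinates $\zeta_i=\log(z_i/z_4)$, $i=1,2,3$. Put $b_n=3^{-n}$ for $n\ge2$, and
\[
P_{41}=(0,0,1),\quad P_{13}=(1,0,1),\quad P_{32}=(1,0,2),\quad P_{24}=(1,1,2).
\]
For these four edges, the $n$th \emph{gate} of $(x,y)$ is $\{|\zeta-b_nP_{xy}|<b_n^2\}$. The gates are pairwise disjoint. Let $Q_{12}=Q_{21}=1$. Choose the other rates continuous, positive on the boundary of the simplex, and such that in $\{|\zeta|<1\}$ each is positive exactly on its gates, if it has any. Let $z^*(t)=\frac t4(1,1,1,1)$. The flux with $\dot w_{12}=\dot w_{21}=\frac14$ and no other component shows that $\inf_w\cJ(z^*,w)=0$. We claim that
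\begin{equation}\label{eq:gap}
\inf_w\cI(z^*,w)=\tfrac12 .
\end{equation}
So the process can follow $z^*$, but at a higher cost than the action predicts.

Hold at $2,3,4,1$ for times $b_n,\ b_ne^{b_n},\ b_n,\ b_n$. This brings $\zeta$ to $b_nP_{41}$. Then hold cyclically at $1,3,2,4$, switching at the centers of the $n$th gates, until time $1$. Each circuit multiplies $z$ by $e^{b_n}$. These polygons are admissible and converge to $(z^*,0)$, and their actions tend to $\cJ(z^*,0)=\frac12$. So $\cI(z^*,0)=\frac12$.

Next let $\psi^l=(z^l,w^l)\in\cA$ converge to $(z^*,w)$, with $\cJ(\psi^l)\le\alpha$. We show that $w=0$. Since $\cJ(z^*,w)\le\alpha$, the path $w$ is continuous, $w_{12}=w_{21}$, and its other components vanish. Fix $\eps>0$. On $[\eps,1]$ we have $|\zeta(z^l)|\le\theta_l$ with $\theta_l\to0$, and the classes in this region are $\{1,2\}$, $\{3\}$ and $\{4\}$.

Consider a maximal run of pieces with supports in $\{1,2\}$ that begins and ends in $(\eps,1)$. It begins in a gate of $(4,1)$ or $(3,2)$, ends in a gate of $(1,3)$ or $(2,4)$, and keeps $z_3$ and $z_4$ fixed. Comparing the values of $\zeta_3$, we see that for some $n$ it joins the $n$th gates of $(4,1)$ and $(1,3)$, or those of $(3,2)$ and $(2,4)$. In either case one of the states $1,2$ receives only a fraction $O(b_n)=O(\theta_l)$ of the duration of the run. On the run $\dot w^l_{12}=\dot w^l_{21}$. Apply \eqref{eq:H}, with $v=e^f$ and $f>0$, to the edge from that state to the other one. We find that these runs together increase $w^l_{12}$ by at most $(\alpha+e^fO(\theta_l))/f$.

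At most two other runs meet $[\eps,1]$. Their lengths tend to zero, because $z^l_3$ is constant on them. Hence $w_{12}(1)-w_{12}(\eps)\le\alpha/f$ for all $f,\eps>0$. So $w=0$, which proves \eqref{eq:gap}.

\subsection{One discontinuity can destroy the LDP}
Let $d=2$, $x_0=1$, and $r_k=2^{-k^2}$ for $k\ge3$. Choose $f:[-1,1]\to[0,1]$ continuous except at $0$, equal to $1$ on $\{1\}\cup\bigcup_k[r_k,4r_k]$, and zero outside $[\frac12,1]\cup\bigcup_k[r_k/2,5r_k]$. Set
\[
Q_{12}(\gamma)=f(\gamma_1-\gamma_2),\qquad Q_{21}(\gamma)=f(\gamma_2-\gamma_1).
\]
The construction in Section \ref{sec:model} and facts (F1) and (F2) remain valid. The process $\Delta_s=s(L_s(1)-L_s(2))$ moves at unit speed and reverses direction at each jump. Jumps occur only while $|\Delta|$ is increasing. So a jump at time $s$ is followed by a period of length $|\Delta_s|$ without jumps.

First take $T=1/r_k$. With probability $e^{-T/4}(1-e^{-1})$ the first jump falls in $[T/4,T/4+1]$, and $\Delta$ then returns to $0$ during $[T/2,T/2+2]$. Suppose $\Delta_s=0$ with $s\in[T/2,T-4]$. Until the next jump, the jump rate at time $s+v$ equals $1$ for $v\in[1,2]$, because $v/(s+v)\in[r_k,4r_k]$. So with conditional probability at least $e^{-1}(1-e^{-1})\ge e^{-2}$, the next jump falls in $[s+1,s+2]$, and $\Delta$ is back at $0$ by time $s+4$. Repeating this $\lceil T/10\rceil$ times gives
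\begin{equation}\label{eq:seq1}
\PP(|R_T|\ge\tfrac1{10})\ge e^{-T}\qquad\text{for $T=1/r_k$ and $k$ large.}
\end{equation}

Now take $T=(r_kr_{k+1})^{-1/2}$, so that $Tr_k\to\infty$ and $Tr_{k+1}\to0$. Fix $\theta>0$ and put $\eps=e^{-\theta}$. Let $n=T|R_T|$ be the number of jumps in $[0,T]$. Let $\cN$ count those made before time $\eps T$ or while $|\Delta|\le5Tr_{k+1}$. Any other jump has $|\Delta|\ge\eps Tr_k/2$, and is followed by a period of at least that length without jumps. Hence $n\le\cN+1+2/(\eps r_k)=\cN+o(T)$.

Between consecutive jumps, $\Delta$ spends time at most $10Tr_{k+1}$ in $[-5Tr_{k+1},5Tr_{k+1}]$. So the integrated intensity of $\cN$ is at most $\eps T+10Tr_{k+1}(n+1)$. For large $k$ we have $10e^\theta Tr_{k+1}\le\theta/2$, and (F2) gives $\E e^{\theta n/2}\le e^{T+o(T)}$. As $\theta$ is arbitrary,
\begin{equation}\label{eq:seq2}
\frac1T\log\PP(|R_T|>\tfrac1{20})\to-\infty\qquad\text{along }T=(r_kr_{k+1})^{-1/2}.
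\end{equation}

If $(L_T,R_T)$ satisfied an LDP with speed $T$, its lower bound and \eqref{eq:seq2} would make the rate function infinite on $\{|\flu|>\frac1{20}\}$. The upper bound for $\{|\flu|\ge\frac1{10}\}$ would then contradict \eqref{eq:seq1}. So no such LDP holds.

\end{document}
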